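# A short proof of the vertex algebra correspondence for extended affine Lie algebras of nullity 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Tan and Yu proved that the restricted modules of a nullity 2 extended affine Lie algebra of maximal type are the equivariant $\phi$-coordinated quasi modules of a vertex algebra. They also proved that the integrable ones are the quasi modules of a quotient. We give a short proof of both statements, for the same vertex algebras. It quotes no result on quasi modules and uses no twisted modules, no change of coordinates and no folded root systems. Integrability reduces to elementary arguments with $\mathfrak{sl}_2$.

## 1. Introduction

### The theorem

Let a group $G$ act on a vertex algebra $V$, and let $\chi:G\to\mathbb C^*$ be an injective character with image $\Gamma$. Call a nonzero Laurent polynomial *admissible* if its roots in $\mathbb C^*$ lie in $\Gamma$. For a vector space $W$ put
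$$\mathcal F_n=\operatorname{Hom}\big(W,\,W[[z_1,\dots,z_n]][z_1^{-1},\dots,z_n^{-1}]\big).$$
Elements of $\mathcal F=\mathcal F_1$ are *fields*. Suppose $a,b$ are fields and $\Phi=p(z_1/z_2)a(z_1)b(z_2)\in\mathcal F_2$ for some admissible $p$. Then
$$Y(a,x)b=\sum_n a_nb\;x^{-n-1}:=p(e^x)^{-1}\,\Phi(ze^x,z)\in\mathcal F((x))\tag{1}$$
is independent of $p$.

A *$(G,\chi)$-equivariant $\phi$-coordinated quasi $V$-module*, for $\phi=ze^x$, is a space $W$ with a linear map $Y_W:V\to\mathcal F$ such that (1) is defined on the image and
$$Y_W(\mathbf 1)=1,\qquad Y_W(u_nv)=Y_W(u)_nY_W(v),\qquad Y_W(gv,z)=Y_W(v,\chi(g)z).$$
To account for degree derivations, we also fix an abelian Lie algebra $\mathfrak d$ of derivations of $V$. We require a representation of $\mathfrak d$ on $W$ with $[\delta,Y_W(v)]=Y_W(\delta v)$. We call the whole structure a *quasi module*.

The core of an extended affine Lie algebra of maximal type is the universal central extension of its centreless core. In nullity 2, the centreless core is either $\mathfrak{sl}_N(\mathbb C_q)$ with $q$ not a root of unity, or a double loop algebra twisted by a nontransitive affine diagram automorphism $\mu$ [ABP]. Their universal central extensions are given in [BGK, CJKT]. So, up to equivalence (isomorphism of cores), there are two families, $\widetilde{\mathfrak{sl}}_N(\mathbb C_q)$ and $\widetilde{\mathfrak g}[\mu]$. As in [CTY], the theorem concerns these standard representatives. Sections 4 and 5 define them, together with the data below.

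**Theorem** ([CTY, Theorems 6.8 and 7.5]). *Let $\mathcal E$ be $\widetilde{\mathfrak{sl}}_N(\mathbb C_q)$ or $\widetilde{\mathfrak g}[\mu]$, with its vertex algebra $V=V_{\mathcal E}(\ell)$ and data $G,\chi,\mathfrak d$.*

*(a) For every $\ell\in\mathbb C$, the category of restricted $\mathcal E$-modules of level $\ell$ is isomorphic to the category of quasi $V$-modules. The isomorphism lets the generators of $V$ act by the generating functions of $\mathcal E$. Here $\mu$ may be transitive.*

*(b) Let $\ell\in\mathbb N=\{0,1,\dots\}$ and let $\mu$ be nontransitive. Let $L=V/J$ be the quotient by the $G$-stable ideal $J$ defined below. Under (a), the integrable modules are exactly the quasi $L$-modules.*

*Integrable* means that all nonisotropic root vectors act locally nilpotently.

### Earlier proofs

Chen, Tan and Yu obtain (a) from a general correspondence in [CLTW1], which rests on the theory of $\phi$-coordinated modules for nonlocal vertex algebras [Li2, JKLT]. For $\widetilde{\mathfrak g}[\mu]$ they check a table of products against two Lie algebras.

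For (b) they pass to ordinary quasi modules by Zhu's change of coordinates, and then to twisted modules by a theorem of Li. They then apply the theory of integrable twisted affine modules [Li3] to subalgebras of types $A_1^{(1)}$ and $A_2^{(2)}$. For the quantum torus, both the realization and the integrability criterion are quoted from [CLiTW].

The later paper [CLTW2] gives a general framework for statements like (a), through auxiliary Lie algebras whose axioms are checked by delta-function computations. Its main theorems do not address (b). I know of no other proof.

### What is new

The contribution is the proof, which simplifies three steps.

1. **Integrable implies quasi $L$-module.** Lemma 5 replaces the whole passage through twisted modules and serves both families. The field of a singular vector is infinitely divisible by one operator. That operator belongs to an $\mathfrak{sl}_2$ acting on $W((z))$, and this forces the field to vanish. The divisibility idea comes from the proof of propagation of vacua [B, §§3.4–3.5].
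2. **The converse.** Every nonisotropic root vector is a coefficient of a nilpotent field whose coefficients commute. The case $A_2^{(2)}$ never has to be distinguished.
3. **No product table.** The two toroidal Lie algebras involved come from one formula, evaluated at two derivations (Lemma 7).

Section 2 follows Li's method of local systems [Li1, Li2]. Proposition 3 is in substance [CLTW1, Theorem 5.12], and we give a short direct proof of it.

### Standard facts used

Besides skew-symmetry, the Sugawara construction and the basic structure of untwisted affine algebras, we use three facts.

**(F1)** [K2, P]. A Lie conformal algebra $C$ has an operator $\mathcal D$ and products $u_jv$ for $j\ge0$. Any space of pairwise local Lie-algebra-valued formal distributions, closed under $d/dz$ and these products, is one. The mode algebra $\widehat C$ is spanned by symbols $u_m$, linear in $u$, with
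$$(\mathcal Du)_m=-mu_{m-1},\qquad [u_m,v_n]=\sum_j\tbinom mj(u_jv)_{m+n-j}.$$
Fix $\mathbf k\in C$ with $\mathcal D\mathbf k=0$. Let $V_C(\ell)$ be the $\widehat C$-module generated by $\mathbf 1$, with relations $u_m\mathbf 1=0$ for $m\ge0$ and $\mathbf k_{-1}\mathbf 1=\ell\mathbf 1$. It is a vertex algebra generated by the vectors $u=u_{-1}\mathbf 1$. Every conformal homomorphism from $C$ to a vertex algebra with $\mathbf k\mapsto\ell\mathbf 1$ extends to $V_C(\ell)$. So do automorphisms fixing $\mathbf k$ and derivations killing $\mathbf k$.

**(F2)** An $\mathfrak{sl}_2$-module on which $e$ and $f$ are locally nilpotent is a direct sum of finite-dimensional modules. (Apply PBW to the locally nilpotent basis $e,\ f,\ \exp(\operatorname{ad}e)f$, and then Weyl's theorem.)

**(F3)** [K1, Corollary 10.4]. For $\ell\in\mathbb N$, the maximal proper submodule of the level $\ell$ vacuum module of affine $\mathfrak{sl}_n$ is generated by $e_{-1}^{\ell+1}\mathbf 1$, where $e$ is a highest root vector.

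## 2. Quasi modules and commutators

Call fields $a,b$ *$\Gamma$-local* if $p(z_1/z_2)[a(z_1),b(z_2)]=0$ for some admissible $p$. Then (1) is defined, because either field can be put on the right. Write $D=z\,d/dz$.

**Lemma 1.** *A maximal space $U$ of pairwise $\Gamma$-local fields is a vertex algebra under (1), with vacuum $1$ and translation operator $D$.*

*Proof.* Suppose $p$ gives $\Gamma$-locality of $(a,b)$, and $r$ gives that of $(a,c)$ and $(b,c)$. The series
$$\Phi=p(z_1/z_2)\,r(z_1/z_3)\,r(z_2/z_3)\,a(z_1)b(z_2)c(z_3)$$
does not depend on the order of the three operators, so it lies in $\mathcal F_3$. By (1),
$$\Phi(z_1,ze^y,z)=r(e^y)\,p(z_1e^{-y}/z)\,r(z_1/z)\;a(z_1)\,(Y(b,y)c)(z),\tag{2}$$
and the same holds with $a(z_1)$ on the right.

So $p(z_1e^{-y}/z)r(z_1/z)$ kills $[a(z_1),(Y(b,y)c)(z)]$. This factor is $(pr)(z_1/z)+O(y)$. By induction on the power of $y$, each $[a(z_1),(b_nc)(z)]$ is killed by a power of $(pr)(z_1/z)$. Thus, for $b,c\in U$, the field $b_nc$ is $\Gamma$-local with all of $U$. Taking $a=b_nc$ shows that it is $\Gamma$-local with itself. By maximality, $b_nc\in U$.

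Now let $a,b,c\in U$ and work modulo any fixed power of $y$. Multiply (2) by a high power of $(pr)(z_1/z)$, put $z_1=ze^x$, and cancel that power. This gives
$$\Phi(ze^x,ze^y,z)=p(e^{x-y})\,r(e^x)\,r(e^y)\,Y(a,x)Y(b,y)c.$$
By symmetry the same holds with $Y(b,y)Y(a,x)c$. The scalar factor is $(x-y)^kx^iy^i$ times a unit of $\mathbb C[[x,y]]$, where $k$ depends only on $p$. Hence $(x-y)^k[Y(a,x),Y(b,y)]=0$, which is locality.

The vacuum axioms hold because $Y(1,x)a=a$ and $Y(a,x)1=a(ze^x)=e^{xD}a$. Finally, the substitution in (1) turns $z_2\partial_{z_2}$ into $D-\partial_x$. Applying this to $p(z_1/z_2)^2a(z_1)b(z_2)$ gives $(D-\partial_x)Y(a,x)b=Y(a,x)Db$, which is translation covariance. ∎

**Lemma 2.** *Let $a(z)=\sum a[m]z^{-m}$ and $b$ be $\Gamma$-local, and put $a^\gamma(z)=a(\gamma z)$. Then*
$$[a[m],b(z)]=z^m\sum_{\gamma\in\Gamma}\sum_{j\ge0}\gamma^m\frac{m^j}{j!}\,(a^\gamma)_jb,$$
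*and only finitely many $(a^\gamma)_jb$ are nonzero.*

*Proof.* Fix $w\in W$ and a power of $z$. Its coefficients in $a(tz)b(z)w$ and $b(z)a(tz)w$ lie in $W((t^{-1}))$ and $W((t))$ respectively. They agree after multiplication by an admissible $p(t)$. So they are the expansions at $\infty$ and $0$ of one rational function $\rho\in p^{-1}W[t^{\pm1}]$.

By the residue theorem, the coefficient of $t^{-m}$ in their difference is
$$\sum_{p(\gamma)=0}\operatorname{Res}_{t=\gamma}t^m\rho(t)\frac{dt}t=\sum_{p(\gamma)=0}\gamma^m\operatorname{Res}_xe^{mx}\rho(\gamma e^x).$$
By (1), $\rho(\gamma e^x)$ is the corresponding coefficient of $(Y(a^\gamma,x)b)w$. Its pole order is at most the multiplicity of $\gamma$ in $p$. ∎

Let $G$ act on a Lie conformal algebra $C$, fixing $\mathbf k$. Assume that for each $u,v$ only finitely many $(gu)_jv$ are nonzero. Let $\mathfrak d$ act on $C$ by derivations killing $\mathbf k$.

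We say that $C$ *presents* a Lie algebra $\mathcal E=\mathcal E'\rtimes\mathfrak d$ if two conditions hold. First, $\mathcal E'$ is the vector space spanned by symbols $u[m]$, linear in $u\in C$, subject only to
$$(\mathcal Du)[m]=-m\,u[m],\qquad (gu)[m]=\chi(g)^{-m}u[m].\tag{3}$$
Second, the brackets are $[\delta,u[m]]=(\delta u)[m]$ and
$$[u[m],v[n]]=\sum_{g,j}\chi(g)^m\frac{m^j}{j!}\,((gu)_jv)[m+n].\tag{4}$$
An $\mathcal E$-module is *restricted* if every $\sum_mu[m]z^{-m}$ acts as a field. It has *level* $\ell$ if $\mathbf k[0]$ acts as $\ell$. For our two families these are the definitions of [CTY].

**Proposition 3.** *If $C$ presents $\mathcal E$, then part (a) holds for $V=V_C(\ell)$, with $Y_W(u,z)=\sum_m u[m]z^{-m}$ for $u\in C$.*

*Proof.* Let $W$ be restricted of level $\ell$. By (4), $z^{-m}[u[m],Y_W(v,z)]$ is a finite combination of the functions $m\mapsto\gamma^mm^j$ with $\gamma\in\Gamma$. An admissible polynomial in the shift $m\mapsto m+1$ kills it. This says that $Y_W(u)$ and $Y_W(v)$ are $\Gamma$-local. By Zorn's lemma, $Y_W(C)$ lies in a vertex algebra $U$ as in Lemma 1.

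The functions $\gamma^mm^j$ are linearly independent. Comparing the terms with $\gamma=1$ in (4) and in Lemma 2 gives $Y_W(u_jv)=Y_W(u)_jY_W(v)$ for $j\ge0$. By (3), $Y_W\mathcal D=DY_W$ and $Y_W(\mathbf k)=\ell$. So by (F1), $Y_W$ extends uniquely to a homomorphism $V\to U$.

The products (1) are compatible with $z\mapsto\gamma z$, with commutators $[\delta,\cdot]$, and with intertwining maps. Hence the conditions for $G$, for $\mathfrak d$ and for morphisms pass from $C$ to $V$.

Conversely, let $W$ be a quasi module. From $\mathcal Du=u_{-2}\mathbf 1$ we get $Y_W\mathcal D=DY_W$, so (3) holds. Let $a=Y_W(u)$ and $b=Y_W(v)$. Choose an admissible $p$ such that both
$$\Phi=p(z_1/z_2)a(z_1)b(z_2)\quad\text{and}\quad\Phi'=p(z_1/z_2)b(z_2)a(z_1)$$
lie in $\mathcal F_2$. Skew-symmetry in $V$ gives
$$\Phi'(ze^x,z)=e^{xD}\Phi'(z,ze^{-x})=p(e^x)\,Y_W\big(e^{x\mathcal D}Y(v,-x)u\big)=\Phi(ze^x,z).$$
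The substitution is injective on $\mathcal F_2$, because each homogeneous component of $\Phi w$ is a finite sum and the series $e^{nx}$ are independent. So $\Phi=\Phi'$, and Lemma 2 gives
$$[u[m],Y_W(v,z)]=z^m\sum_{g,j}\chi(g)^m\frac{m^j}{j!}\,Y_W((gu)_jv,z)\qquad(u\in C,\ v\in V).\tag{5}$$
This contains (4), so $W$ is a restricted $\mathcal E$-module of level $\ell$. The two constructions are inverse because $C$ generates $V$. ∎

## 3. Two lemmas on nilpotence

Let $C$ present $\mathcal E$, and let $W$ be restricted of level $\ell$. Write $u\perp v$ if $u_jv=0$ for all $j\ge0$. Equivalently, the modes of $u$ and $v$ commute in $\widehat C$.

**Lemma 4.** *(i) If the coefficients of a field $a$ commute and $a(z)^n=0$, then they are locally nilpotent.*

*(ii) Let $u\in C$ satisfy $gu\perp u$ for all $g$, and let $Y_W(u_{-1}^n\mathbf 1)=0$. Then every $u[m]$ is locally nilpotent on $W$.*

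*Proof.* (i) (For affine currents compare [DLM].) Let $B$ be the commutative algebra generated by the coefficients, and fix a vector $w$. Then $a(z)$ is a nilpotent Laurent series over $B/\operatorname{Ann}(w)$. Its coefficients vanish modulo every prime ideal, so they are nilpotent.

(ii) The $u[m]$ commute by (4). So we may take $p=1$ in (1), and $Y_W(u_{-1}^n\mathbf 1,z)=Y_W(u,z)^n$. Apply (i). ∎

Now let $e,h,f\in C$ have modes that satisfy, on $V$, the relations of affine $\mathfrak{sl}_2$ at level $k\in\mathbb N$. Put $v_n=e_{-1}^n\mathbf 1$. Those relations give
$$f_1v_n=n(k+1-n)\,v_{n-1},\qquad f_jv_n=0\quad(j\ge2).\tag{6}$$
By the Sugawara construction, the $\widehat C$-submodule generated by $v_{k+1}$ contains $\mathcal Dv_{k+1}$. It is therefore an ideal. Below, $J$ will be generated by such vectors. Since $\ker Y_W$ is an ideal, $W$ is a quasi $L$-module exactly when $Y_W$ kills them.

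**Lemma 5.** *Let $T\ge1$, and put $\mathsf E_i=e[Ti]$ and $\mathsf F_i=f[Ti]$. Assume the following.*

1. *If $gf\ne f$ then $gf\perp e$. If $gf=f$ then $\chi(g)^T=1$.*
2. *There are operators $\mathsf H_i$ on $W$ and scalars $c\neq0$ and $c'$ with*
$$[\mathsf E_i,\mathsf F_j]=\mathsf H_{i+j}+i\delta_{i+j,0}c',\quad[\mathsf H_0,\mathsf E_i]=c\mathsf E_i,\quad[\mathsf H_0,\mathsf F_i]=-c\mathsf F_i,\quad[\mathsf F_0,\mathsf F_1]=0.$$
3. *The $\mathsf E_i$ and $\mathsf F_i$ are locally nilpotent on $W$.*

*Then $Y_W(v_{k+1})=0$.*

*Proof.* On $W((z))$ consider the operators
$$\mathsf F=\mathsf F_1-z^T\mathsf F_0,\qquad\mathsf E=\sum_{j\ge0}z^{Tj}\mathsf E_{-1-j}.$$
Their commutator telescopes to $[\mathsf E,\mathsf F]=\mathsf H_0-c'$, so after rescaling they define an action of $\mathfrak{sl}_2$. They preserve each $z^iW[[z]]$, and they act on the successive quotients as $\mathsf E_{-1}$ and $\mathsf F_1$. Hence they are locally nilpotent on $W((z))/z^iW[[z]]$. By (F2), no nonzero vector of this quotient lies in the image of every power of $\mathsf F$. Since $i$ is arbitrary,
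$$\bigcap_n\mathsf F^n\,W((z))=0.\tag{7}$$

Put $X_n=Y_W(v_n,z)$, and let $s$ be the order of the stabilizer of $f$. By (5), (6) and assumption 1,
$$z^{-Ti}[\mathsf F_i,X_n]=s\,Y_W(f_0v_n+Ti\,f_1v_n,z).$$
Subtracting the case $i=0$ from the case $i=1$ gives
$$[\mathsf F,X_n]=sT\,n(k+1-n)\,z^TX_{n-1}.$$
The scalar is nonzero for $n\ge k+2$. So for every $n$, the field $X_{k+1}$ is a scalar multiple of $z^{-Tn}(\operatorname{ad}\mathsf F)^nX_{k+1+n}$.

Fix $w\in W$. Since $\mathsf F_0$ and $\mathsf F_1$ commute and are locally nilpotent, $\mathsf F^rw=0$ for some $r$. The binomial expansion of $(\operatorname{ad}\mathsf F)^n$ now gives $X_{k+1}w\in\mathsf F^{n-r}W((z))$ for all $n\ge r$. By (7), $X_{k+1}w=0$. ∎

## 4. The quantum torus

Let $N\ge2$, let $q\in\mathbb C^*$ not be a root of unity, and let $\mathbb C_q$ be generated by $t_0^{\pm1},t_1^{\pm1}$ with $t_0t_1=qt_1t_0$. Let $\mathrm d_0,\mathrm d_1$ be the degree derivations and $\varepsilon$ the constant term of the trace. Extend $\mathfrak{gl}_N(\mathbb C_q)$ centrally by
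$$[x,y]=xy-yx+\varepsilon(\mathrm d_0(x)y)\,\mathrm k_0+\varepsilon(\mathrm d_1(x)y)\,\mathrm k_1.$$
Put $\mathcal E'=\ker\varepsilon\oplus\mathbb C\mathrm k_0\oplus\mathbb C\mathrm k_1$. Then $\widetilde{\mathfrak{sl}}_N(\mathbb C_q)=\mathcal E'\rtimes(\mathbb C\mathrm d_0\oplus\mathbb C\mathrm d_1)$. Its nonisotropic root vectors are the multiples of $E_{ij}t_1^at_0^m$ with $i\ne j$.

Following [CLiTW], let $C=\mathbb C[\mathcal D]\otimes\mathfrak{sl}_\infty\oplus\mathbb C\mathbf k$, with $u_0v=[u,v]$ and $u_1v=\operatorname{tr}(uv)\mathbf k$. Then $V$ is the universal affine vertex algebra of $\mathfrak{sl}_\infty$. The remaining data are as follows, where $1\le i,j\le N$.

- $J$ is the maximal proper graded submodule, so $L$ is the simple affine vertex algebra.
- $G$ is generated by the shift $\sigma E_{r,s}=E_{r+N,s+N}$, and $\chi(\sigma)=q$.
- $\mathfrak d$ is spanned by $\mathcal D$ and $\mathcal P$, where $\mathcal PE_{aN+i,bN+j}=(b-a)E_{aN+i,bN+j}$. We identify these with $-\mathrm d_0$ and $-\mathrm d_1$.

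**Proof of (a).** Put $\mathbf k[m]=\delta_{m0}\mathrm k_0$ and
$$E_{aN+i,\,bN+j}[m]=E_{ij}\,t_1^at_0^mt_1^{-b}+a\,\delta_{ij}\delta_{ab}\delta_{m0}\,\mathrm k_1.$$
Extend to $C$ by the first relation in (3). The second relation holds on traceless matrices, and the brackets with $\mathfrak d$ are as required.

The relations (3) reduce every symbol to a combination of
$$\mathbf k[0],\qquad E_{aN+i,j}[m]\quad(aN+i\ne j),\qquad(E_{ii}-E_{i+1,i+1})[m]\quad(1\le i\le N).$$
For $i=N$ the last element is $(E_{NN}-q^{-m}E_{11})t_0^m-\delta_{m0}\mathrm k_1$. Since $q^m\neq1$ for $m\ne0$, these elements form a basis of $\mathcal E'$. So there are no further relations.

It suffices to check (4) for matrix units $u=E_{aN+i,bN+j}$ and $v$ in $\mathfrak{gl}_\infty$. Replacing $u$ by $\sigma u$ multiplies both sides by $q^{-m}$. Let $\pi_m(u)$ be the matrix part of $u[m]$. Then
$$\pi_m(u)\pi_n(v)=\sum_g\chi(g)^m\pi_{m+n}(gu\cdot v).$$
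Indeed, both sides vanish unless some shift $gu$ has $gu\cdot v\ne0$. That shift is unique, and for it the identity is the cancellation $t_1^{-b}t_1^b=1$. The opposite product is handled in the same way.

The central terms on both sides of (4) vanish unless $m+n=0$ and $v$ is the transpose of a shift of $u$. When $v$ is the transpose of $u$, both equal $m\mathrm k_0+(a-b)\mathrm k_1$. So $C$ presents $\mathcal E$, and Proposition 3 applies. ∎

**Proof of (b).** Let $r\ne s$. For each finite set $S\subset\mathbb Z$ containing $r$ and $s$, the element $E_{r,s}$ is a highest root vector of $\mathfrak{sl}_S$ for some ordering of $S$. Apply (F3) and take the union over $S$. This shows that the single vector $(E_{r,s})_{-1}^{\ell+1}\mathbf 1$ generates $J$.

If $W$ is a quasi $L$-module, apply Lemma 4(ii) to $u=E_{aN+i,j}$ with $i\neq j$. It shows that $W$ is integrable. If $W$ is integrable, apply Lemma 5 with $e=E_{1,2}$, $f=E_{2,1}$ and $T=1$. It gives $Y_W(J)=0$. ∎

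*Conventions.* We make explicit that the operators representing $\mathcal D$ and $\mathcal P$ commute, as $[\mathrm d_0,\mathrm d_1]=0$ requires. Also, [CTY] writes $t_0^mt_1^a$ in the generating functions, whereas the relation $t_0t_1=qt_1t_0$ calls for $t_1^at_0^m$. This only rescales $z$ in each generating function, so the restricted modules are the same.

## 5. The twisted toroidal algebras

### The algebra

Let $\dot{\mathfrak g}$ be a finite-dimensional simple Lie algebra with Cartan subalgebra $\dot{\mathfrak h}$ and normalized invariant form. Put
$$A=\mathbb C[t_0^{\pm1}],\qquad R=A[t_1^{\pm1}],\qquad \mathrm d_i=t_i\,\partial/\partial t_i,\qquad \mathrm k_i=dt_i/t_i.$$
The full toroidal algebra is $\mathcal T=(R\otimes\dot{\mathfrak g})\oplus\Omega^1_R/dR\oplus\operatorname{Der}R$. Forms commute with the first two summands, and vector fields act by Lie derivative. For $x,y\in R\otimes\dot{\mathfrak g}$, $r\in R$, a vector field $\xi$ and a closed form $\theta$,
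$$[x,y]=[x,y]_R+\langle dx,y\rangle,\qquad[\xi,x]=\xi(x),\qquad[\xi,r\theta]=\xi(r)\theta+r\,d(\theta(\xi)).\tag{8}$$
Here $[\,,]_R$ is the $R$-bilinear bracket. The subalgebra $\widetilde{\mathfrak g}$ is obtained by keeping only the vector fields $r_0\mathrm d_0+r_1\mathrm d_1$ with $\mathrm d_0r_0+\mathrm d_1r_1=0$.

It contains the affine algebra $\mathfrak g=\dot{\mathfrak g}[t_1^{\pm1}]\oplus\mathbb C\mathrm k_1\oplus\mathbb C\mathrm d_1$. Let $\mathfrak h$ be its Cartan subalgebra, $\alpha_i$ its simple roots, and $e^i,h^i,f^i$ its Chevalley generators, with $0$ the affine node. Put $\epsilon_i=2/\langle\alpha_i,\alpha_i\rangle$. For $a,b\in A$, (8) gives
$$[ae^i,bf^j]=\delta_{ij}(ab\,h^i+\epsilon_i\,b\,da).\tag{9}$$

For an integral coweight $\eta\in\dot{\mathfrak h}$, let $\gamma=t_1^{\operatorname{ad}\eta}$ act on $R\otimes\dot{\mathfrak g}$. The usual spectral flow $s_\eta$ fixes forms and is otherwise given by
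$$s_\eta x=\gamma x+\langle\eta,x\rangle\mathrm k_1,\qquad s_\eta\xi=\xi-\mathrm k_1(\xi)\big(\eta+\tfrac12\langle\eta,\eta\rangle\mathrm k_1\big).$$

**Lemma 6.** *$s=s_\eta$ is an automorphism of $\mathcal T$.*

*Proof.* Its inverse is $s_{-\eta}$, and brackets with forms are clearly preserved. The map $\gamma$ is an isometry fixing $\eta$, and $d(\gamma x)=\gamma(dx+[\eta,x]_R\,\mathrm k_1)$. Put $c=\mathrm k_1(\xi)$ and $c'=\mathrm k_1(\xi')$. Then (8) gives
$$\begin{aligned}
[sx,sy]&=\gamma[x,y]_R+\langle dx,y\rangle+\langle\eta,[x,y]_R\rangle\mathrm k_1=s[x,y],\\
[s\xi,sx]&=\xi(\gamma x)-c[\eta,\gamma x]_R+\langle\eta,\xi x\rangle\mathrm k_1=s[\xi,x],\\
[s\xi,s\xi']&=s[\xi,\xi']+\tfrac12\langle\eta,\eta\rangle\,d(cc')=s[\xi,\xi'].
\end{aligned}$$
In the second line, the two terms $\pm\langle\eta,x\rangle dc$ have cancelled. ∎

Let $\mu$ be a symmetry of order $T$ of the Dynkin diagram of $\mathfrak g$. Write $\mu$ also for the isometric automorphism of $\mathfrak g$, of order $T$, that permutes the Chevalley generators accordingly. We extend it to $\mathcal T$.

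Define $\eta$ by $\alpha_i(\eta)=\delta_{\mu(i),0}$ for $i\ne0$. Let $\dot\mu\in\operatorname{Aut}\dot{\mathfrak g}$ send $e^i,f^i$ to the values of $e^{\mu(i)},f^{\mu(i)}$ at $t_1=1$, for $i\neq0$. Then $\dot\mu s_\eta$ is an isometry of $\mathfrak g$ that agrees with $\mu$ on these generators. It preserves $\mathfrak h$ and the null root, so it sends $e^0,f^0$ to $\zeta^{-1}e^{\mu(0)},\zeta f^{\mu(0)}$ for some $\zeta\ne0$. Hence
$$\hat\mu=\dot\mu\circ s_\eta\circ(t_1\mapsto\zeta t_1)$$
extends $\mu$, and it fixes $\mathrm k_0$ and $\mathrm d_0$.

If $u$ is a real root vector of $\mathfrak g$, or lies in $\mathfrak h+\mathbb C\mathrm k_0+\mathbb C\mathrm d_0$, then
$$\hat\mu(ru)=r(t_0,\zeta t_1)\,\hat\mu(u)\qquad(r\in R).\tag{10}$$
Taking $ru=t_1e^1$ shows $\zeta^T=1$. Such elements $ru$ span $\mathcal T$, so $\hat\mu$ has order $T$.

*Convention.* The formula printed in [CTY] is the case $\zeta=1$. The factor is sometimes needed for $\hat\mu$ to extend $\mu$. For example, the flip of $A_2^{(1)}$ fixes $e^0$ but negates $[f^1,f^2]$, so $\zeta=-1$.

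Put $\omega=e^{2\pi\sqrt{-1}/T}$ and $\tilde\mu=\hat\mu\circ(t_0\mapsto\omega^{-1}t_0)$. The algebra $\mathcal E=\widetilde{\mathfrak g}[\mu]$ is the subalgebra of $\widetilde{\mathfrak g}$ fixed by $\tilde\mu$.

### Proof of (a)

Let $\partial$ be either $\partial/\partial t_0$ or $\mathrm d_0$. Let $\kappa$ be the dual form, $dt_0$ or $\mathrm k_0$ respectively. For $r\in R$ put $\xi_r=(\partial r)\mathrm d_1-(\mathrm d_1r)\partial$. With new symbols $K_n,D_n$, let
$$B=\mathfrak g\oplus\bigoplus_{n\ne0}(\mathbb CK_n\oplus\mathbb CD_n),\qquad C=\mathbb C[\mathcal D]\otimes B\oplus\mathbb C\mathbf k,\qquad\mathcal D\mathbf k=0.$$
For $u\in C$ and $a\in A$, define $u\langle a\rangle\in\mathcal T$ by $(\mathcal Du)\langle a\rangle=-u\langle\partial a\rangle$ and
$$u\langle a\rangle=au\ \ (u\in\mathfrak g),\qquad K_n\langle a\rangle=\tfrac1nat_1^n\kappa,\qquad D_n\langle a\rangle=\xi_{at_1^n},\qquad\mathbf k\langle a\rangle=a\kappa.$$

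Let $\mathcal T_\partial$ be the span of these elements. Modulo exact forms, the forms of $t_1$-degree $n\neq0$ are uniquely $at_1^n\kappa$, and those of degree $0$ make up $A\mathrm k_1\oplus(A/\partial A)\kappa$. So $\mathcal T_\partial\cong(B\otimes A)\oplus A/\partial A$. In other words, the rule for $\mathcal D$ gives all linear relations among the $u\langle a\rangle$.

**Lemma 7.** *There are products $u_jv$ on $C$ and a linear map $\sigma:C\to C$, the same for both choices of $\partial$, such that*
$$[u\langle a\rangle,v\langle b\rangle]=\sum_{j\ge0}\frac1{j!}(u_jv)\langle(\partial^ja)\,b\rangle,\qquad\hat\mu(u\langle a\rangle)=(\sigma u)\langle a\rangle.\tag{11}$$
*For given $u,v$, only finitely many $u_jv$ are nonzero.*

*Proof.* Consider the following functions of $c\in A$, where $n\in\mathbb Z$ and $x\in\dot{\mathfrak g}$:
$$ct_1^nx,\qquad ct_1^n\kappa,\qquad ct_1^n\mathrm k_1,\qquad c\,\mathrm d_1,\qquad\xi_{ct_1^n}.$$
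Each is $w\langle c\rangle$ for some $w\in C$ independent of $\partial$. This holds by definition, apart from the two cases $ct_1^n\mathrm k_1=(\mathcal DK_n)\langle c\rangle$ for $n\ne0$ and $\xi_c=-(\mathcal D\mathrm d_1)\langle c\rangle$.

Compute $[u\langle a\rangle,v\langle b\rangle]$ from (8) and the identities
$$dr=(\partial r)\kappa+(\mathrm d_1r)\mathrm k_1,\quad[\xi_r,\xi_{r'}]=\xi_{\xi_r(r')},\quad[a\mathrm d_1,\xi_r]=\xi_{a\mathrm d_1r},\quad[a\mathrm d_1,b\mathrm d_1]=0.$$
These read the same for both choices of $\partial$. The result is a finite combination of terms from the list, with $c=\partial^ia\,\partial^jb$. Remove all derivatives from $b$ by repeated use of
$$w\langle c\,\partial b\rangle=-(\mathcal Dw)\langle cb\rangle-w\langle(\partial c)b\rangle.$$
This gives the first formula. Likewise, the definition of $\hat\mu$ writes $\hat\mu(u\langle a\rangle)$ as a combination of terms from the list with $c=\partial^ia$, independently of the choice of $\partial$. This gives the second. ∎

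*First take $\partial=\partial/\partial t_0$.* The map $u\mapsto\sum_mu\langle t_0^m\rangle z^{-m-1}$ is injective and turns $\mathcal D$ into $d/dz$. By (11), these distributions are pairwise local, with products $u_jv$. So $C$ is a Lie conformal algebra with $\widehat C=\mathcal T_\partial$, and $\sigma$ is an automorphism of order $T$ fixing $\mathbf k$.

Here $\mathcal T_\partial$ and $V=V_C(\ell)$ are the algebras $\widehat{\mathfrak g}$ and $V_{\widehat{\mathfrak g}}(\ell,0)$ of [CLiT, CTY]. Put $G=\langle\sigma\rangle$, $\chi(\sigma)=\omega^{-1}$ and $\mathfrak d=\mathbb C\mathcal D$.

*Now take $\partial=\mathrm d_0$.* Then $\widetilde{\mathfrak g}=\mathcal T_\partial\rtimes\mathbb C\mathrm d_0$, and we identify $\mathcal D$ with $-\mathrm d_0$. Let $\Sigma=\sum_{p=0}^{T-1}\tilde\mu^p$ and put
$$u[m]=\Sigma\big(u\langle t_0^m\rangle\big)=\sum_g\chi(g)^m(gu)\langle t_0^m\rangle.$$
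In particular $\mathbf k[0]=T\mathrm k_0$. The map $\Sigma$ sends $\mathcal T_\partial$ onto its fixed subalgebra, with kernel $\operatorname{im}(\tilde\mu-1)$. So the relations among the $u[m]$ are exactly (3). Since $[\Sigma x,\Sigma y]=\Sigma[\Sigma x,y]$, formula (11) gives (4). Thus $C$ presents $\mathcal E$, and Proposition 3 applies. ∎

### Proof of (b)

Let $\ell\in\mathbb N$ and let $\mu$ be nontransitive. By (8) and (9), the modes of $e^i,h^i,f^i$ form an affine $\mathfrak{sl}_2$ of level $\epsilon_i\ell$. Let $J$ be the submodule generated by all the vectors
$$(e^i_{-1})^{\epsilon_i\ell+1}\mathbf 1,\qquad(f^i_{-1})^{\epsilon_i\ell+1}\mathbf 1.$$
It is an ideal by §3. It is $G$-stable because $\sigma$ permutes these vectors.

**Nonisotropic root vectors.** Let $\mathfrak h'$ be the $\mu$-fixed part of the span $\dot{\mathfrak h}\oplus\mathbb C\mathrm k_1$ of the $h^i$. A root of $\mathcal E$ consists of a $t_0$-degree and a $\mu$-fixed real combination $\beta$ of the $\alpha_i$. It is isotropic exactly when $\beta$ is a multiple of the null root, that is, when $\beta$ vanishes on $\mathfrak h'$.

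Now $\mathfrak h'$ commutes with $R\otimes\dot{\mathfrak h}$, with forms and with vector fields. So a root vector of $\mathcal E$ is nonisotropic exactly when it has the form
$$t_0^mu,\qquad u\in\mathfrak g,\quad\mu u=\omega^mu,\quad[h,u]=u\ \text{ for some }h\in\mathfrak h'.\tag{12}$$
Such a $u$ is a sum of real root vectors. Invariance of the $R$-valued form under $h$ gives $\langle u,u\rangle=0=\langle du,u\rangle$. Hence, by (8),
$$[au,bu]=0\qquad(a,b\in A).\tag{13}$$

**Quasi $L$-modules are integrable.** Let $u$ be as in (12). By (10), $\sigma u=\omega^mu$, so $u[m]=Tt_0^mu$. By (13), $gu\perp u$ for all $g$. By Lemma 4(ii), it suffices to show that $u_{-1}^n\mathbf 1=0$ in $L$ for large $n$.

Grade $L$ by minus the $t_0$-degree. All negative modes in $\widehat C$ have degree at least $0$, so $L=\bigoplus_{n\ge0}L_n$. Fix $i$ and put $k=\epsilon_i\ell$. On $L$ we have
$$Y(e^i,x)^{k+1}=Y((e^i_{-1})^{k+1}\mathbf 1,x)=0,$$
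and likewise for $f^i$. By Lemma 4(i), (F2) applies on $L$ to the $\mathfrak{sl}_2$-triple $(e^i_{-r},\ h^i_0-rk,\ f^i_r)$ for each $r\ge1$.

Let $0\ne v\in L_n$ have $h^i_0$-eigenvalue $\lambda$. If the integer $\lambda-rk$ is positive, then $(f^i_r)^{\lambda-rk}v\ne0$. Since $f^i_r$ lowers degree by $r$, we get $\lambda\le rk+n/r$. Exchanging $e^i$ and $f^i$ gives the same bound for $-\lambda$.

Take $r=\lceil\sqrt n\rceil$. The $h^i_0$ are simultaneously diagonalizable, so the eigenvalues of $h_0$ on $L_n$ are $O(\sqrt n)$. But $u_{-1}^n\mathbf 1\in L_n$ has eigenvalue $n$. It therefore vanishes for large $n$.

**Integrable modules are quasi $L$-modules.** We apply Lemma 5 to $e=e^i$ and $f=f^i$. Assumption 1 follows from (9).

Let $O$ be the orbit of $i$, and put $s=T/|O|$ and $\bar h=\sum_{j\in O}h^j\in\mathfrak h'$. Then
$$\mathsf E_m=s\,t_0^{Tm}\sum_{j\in O}e^j,\qquad\mathsf F_n=s\,t_0^{Tn}\sum_{j\in O}f^j,$$
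and (9) gives
$$[\mathsf E_m,\mathsf F_n]=s^2\big(t_0^{T(m+n)}\bar h+m\,\delta_{m+n,0}\,|O|\,\epsilon_iT\mathrm k_0\big).$$
By symmetry, $\alpha_j(\bar h)$ is the same for all $j\in O$. It is nonzero, because $O$ is a proper subset of the nodes and proper principal submatrices of an affine Cartan matrix are invertible.

So $\mathsf E_m$ and $\mathsf F_n$ are root vectors of the form (12). This gives assumption 3, and together with (13) it gives assumption 2. Lemma 5 yields $Y_W((e^i_{-1})^{\epsilon_i\ell+1}\mathbf 1)=0$. The same argument applies with $e^i$ and $f^i$ exchanged. Hence $Y_W(J)=0$, and the Theorem is proved. ∎
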